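\documentclass[12pt,reqno]{amsart}
\usepackage{fullpage,amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\eps}{\epsilon}
\newcommand{\lsc}{\lambda^{\rm sc}}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\per}{per}

\begin{document}
\sloppy

\title[Extreme eigenvalues of deformed Wigner matrices]{Extreme eigenvalues in rank-one non-Hermitian deformations of Wigner matrices: the critical process, the Gumbel law and the origin of the outlier}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the eigenvalues of $J=H+i\gamma vv^*$ that lie farthest from the real axis, where $H$ is a complex Hermitian Wigner matrix of dimension $N$ and $v$ is a unit vector. For the Gaussian Unitary Ensemble, Fyodorov, Khoruzhenko and Poplavskyi computed their mean density in the window $\gamma=1+O(N^{-1/3})$ where an outlier emerges. We find their full joint law, for Wigner matrices, for every $v$, and for all $\gamma=\gamma_N$ bounded away from $0$ and $\infty$. Inside the window they converge to the zeros of a Gaussian analytic function with linear mean. We compute all correlation functions of these zeros and the law of the highest one. Outside the window they converge, the outlier apart, to a Poisson process, and the largest imaginary part has Gumbel fluctuations. Finally, for uniformly distributed $v$ we prove that the trajectory of the outlier starts within $O(N^{-1/3})$ of the centre of the spectrum.
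\end{abstract}

\maketitle

\section{Introduction}

A chaotic quantum system with one open channel is commonly modelled by a random Hermitian matrix plus an anti-Hermitian term of rank one. The imaginary parts of the eigenvalues then represent resonance widths \cite{FS}. If the Hermitian part is drawn from the Gaussian Unitary Ensemble (GUE), the joint eigenvalue density is explicit \cite{FK,Ko}, though not determinantal. For other Wigner matrices there is no such formula. The aim of this paper is to find the joint law of the broadest resonances in both cases.

Our matrices are
\begin{equation}\label{J}
J=H+i\gamma vv^*,\qquad \gamma>0,
\end{equation}
where $v\in\C^N$ is a deterministic unit vector and $H$ is a \emph{Wigner matrix}. By this we mean that $H=H^*$ and that the variables $\sqrt N H_{aa}$, $\sqrt{2N}\re H_{ab}$, $\sqrt{2N}\im H_{ab}$ $(a<b)$ are independent, centred, of variance one, and satisfy $\PP(|\cdot|>x)\le Ce^{-x^{1/C}}$ with a fixed $C$. Their laws may be discrete and need not be identical. Gaussian variables give the GUE. We denote the eigenvalues of $J$ by $z_j=X_j+iY_j$, and we write $z=X+iY$ for a point of the upper half-plane $\C_+$.

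For fixed $\gamma\ne1$ all the $Y_j$ are at most $N^{-1+\eps}$, except for one outlier near $iY_*$, $Y_*=\gamma-\gamma^{-1}$, which is present when $\gamma>1$ \cite{OW,Ro}. Dubach and Erd\H os \cite{DE} showed that the outlier is already separated when $\gamma>1+N^{-1/3+\eps}$. Fyodorov, Khoruzhenko and Poplavskyi \cite{FKP} then identified $N^{-1/3}$ as the true scale for the GUE. Their main result for $\gamma=1+\alpha N^{-1/3}$ is that the mean density of the points $N^{1/3}z_j=q+im$ converges to
\begin{equation}\label{FKP}
\frac1{4\pi m}\Big[\frac1m+\frac{q^2}4+\Big(\frac{3m}2-\alpha\Big)^2\Big]e^{-m[q^2/4+(\alpha-m/2)^2]}.
\end{equation}

Several questions were left open in \cite{FKP}. The authors asked for the higher correlation functions in the critical window. They conjectured that the largest imaginary part, the outlier excluded, obeys the Gumbel law for $\gamma\neq1$ and a Fr\'echet-like law for $\gamma=1$. They also conjectured that the critical behaviour persists for Wigner matrices. Dubach and Erd\H os asked from which eigenvalue of $H$ the outlier originates as $\gamma$ grows from zero. The survey \cite{DR} records as open even the statement that it comes from near the origin.

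We answer these questions. The critical point process is identified in Theorem \ref{T1}, and \eqref{FKP} is its one-point function. The Gumbel law is proved in Theorem \ref{T2}, up to the boundary of the critical window. Both theorems hold for all Wigner matrices. The origin of the outlier is located in Theorem \ref{T3}.

Zeros of Gaussian analytic functions have appeared before as limits of outliers, for matrices with i.i.d.\ entries \cite{Tao} and for sub-unitary matrices \cite{FI,Fa}. The sub-unitary model is the closest analogue of ours, and its extreme eigenvalues are analysed in \cite{FKP,FKPr}. We take the use of Rouch\'e's theorem from \cite{DE} and the conditioning by Blaschke factors from \cite{PV}. Our universality proof follows the dynamical strategy of \cite{ESY} with moment matching \cite{TV,EYY2}. Its smooth cut-off is modelled on \cite{LLM}, and it uses the homogenisation of Dyson Brownian motion due to Bourgade \cite{B}, as extended to the spectral edges by Landon and Xian \cite{LX}. To these tools we add an exact formula for the GUE correlation functions and an argument that removes the dependence on $v$. Gumbel laws for a different quantity, the largest eigenvector entries of Wigner matrices, were obtained recently in \cite{BBS,Os}.

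Section 2 explains the scales informally and Section 3 states the results. Section 4 contains exact formulas at finite $N$. Theorems \ref{T1} and \ref{T2} are proved for the GUE in Section 5 and for Wigner matrices in Section 6. Theorem \ref{T3} is proved in Section 7. Two appendices treat the limiting process and the Hermite functions.

\section{Extreme eigenvalues and the resolvent: a heuristic outlook}

Put $G(z)=(H-z)^{-1}$ and $G_{xy}=x^*Gy$. Since $\det(J-z)=\det(H-z)(1+i\gamma G_{vv}(z))$, the eigenvalues of $J$ in $\C_+$ are, with multiplicities, the solutions of
\begin{equation}\label{sec}
G_{vv}(z)=i/\gamma .
\end{equation}
The rest of this section is motivation and is not used in the proofs.

The function $G_{vv}$ is close to the Stieltjes transform of the semicircle law,
\[
s(z)=\tfrac12\big(-z+\sqrt{z^2-4}\big)=i-z/2+O(z^2),
\]
and fluctuates about it with variance $1/(NY)$. Near the origin, \eqref{sec} therefore balances three terms, of sizes $|\gamma-1|$, $|z|$ and $(NY)^{-1/2}$. They are comparable when each is of order $N^{-1/3}$. This suggests that the critical eigenvalues are the zeros of a Gaussian field plus a linear function.

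If $|\gamma-1|\gg N^{-1/3}$, a solution of \eqref{sec} away from $iY_*$ requires an unusually large fluctuation. Such fluctuations should be nearly independent at distant points, which suggests a Poisson process. For fixed $\gamma$ they occur at height of order $N^{-1}\log N$, and each has probability $N^{-1+o(1)}$. Universality of local statistics does not control events this rare, so a separate comparison argument is needed.

\section{Main results and discussion}

We call \emph{test sets} the bounded open rectangles with sides parallel to the axes and the open half-planes lying above a horizontal line. In Theorem \ref{T1} they are required to be at positive distance from the real axis. We say that point configurations \emph{converge} if the numbers of points in any finite family of test sets converge jointly in distribution. Because half-planes are allowed, this includes convergence of the highest points.

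Let $\xi$ be the centred Gaussian analytic function on $\C_+$ with
\[
\E\,\xi(w)\overline{\xi(w')}=\mathcal S(w,w'):=\frac{2i}{w-\overline{w'}},\qquad \E\,\xi(w)\xi(w')=0 .
\]
For example, $\xi(w)=\sqrt2\int_0^\infty e^{iwt}dB_t$ with a standard complex Brownian motion $B$. Let $\mathcal Z_\alpha$ be the zero set of
\[
f_\alpha(w)=\xi(w)+\phi_\alpha(w),\qquad \phi_\alpha(w)=i\alpha-w/2 .
\]

\begin{theorem}\label{T1}
Let $H$ be a Wigner matrix, let $v=v_N$ be any unit vector, and suppose that $N^{1/3}(\gamma_N-1)\to\alpha\in\R$.

{\rm(a)} The points $N^{1/3}z_j$ converge to $\mathcal Z_\alpha$.

{\rm(b)} Write $w_k=q_k+im_k$ and $a=\alpha-\sum_{k=1}^n m_k$. The $n$-point correlation function of $\mathcal Z_\alpha$ is
\begin{equation}\label{pn}
p_{\alpha,n}=\frac{e^{-Q}}{\prod_k4\pi m_k}\prod_{j<k}\Big|\frac{w_j-w_k}{w_j-\overline w_k}\Big|^2
\sum_{|I|=|I'|}\per\big[\mathcal S(w_j,w_l)\big]_{j\in I,\,l\in I'}\prod_{j\notin I}\phi_a(w_j)\prod_{l\notin I'}\overline{\phi_a(w_l)},
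\end{equation}
where $I,I'$ run over subsets of $\{1,\dots,n\}$, $\per$ is the permanent, and
\[
Q=\frac{\alpha^3-a^3}3+\frac1{12}\sum_k\im w_k^3 .
\]
For the GUE, the correlation functions of the points $N^{1/3}z_j$ converge to $p_{\alpha,n}$ locally uniformly.

{\rm(c)} For every $m>0$,
\[
\lim_{N\to\infty}\PP\big(N^{1/3}\max_jY_j\le m\big)=F_\alpha(m):=1+\sum_{n\ge1}\frac{(-1)^n}{n!}\int_{m_1,\dots,m_n>m}p_{\alpha,n}\,d^2w_1\cdots d^2w_n .
\]
The series converges absolutely, $F_\alpha(0+)=0$, and
\begin{equation}\label{tail}
1-F_\alpha(m)\sim\frac{3}{2\sqrt\pi\,m^{3/2}}\,e^{-m(\alpha-m/2)^2},\qquad m\to\infty .
\end{equation}
\end{theorem}

\noindent{\bf Remark 1.} For $n=1$ the sum in \eqref{pn} equals $1/m+|\phi_{\alpha-m}(w)|^2$, and we recover \eqref{FKP}. By \eqref{tail}, the limit law at $\gamma=1$ is not a Fr\'echet law: it has the Fr\'echet scale $N^{-1/3}$ predicted in \cite{FKP}, but its tail decays like $e^{-m^3/4}$.

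\medskip
To describe the remaining values of $\gamma$, put
\[
\kappa=\frac{(\gamma-1)^2}{\gamma},\qquad \Theta=N\kappa^{3/2},\qquad L=\log\Theta-\tfrac32\log\log\Theta-\log(2\sqrt\pi).
\]

\begin{theorem}\label{T2}
Let $H$ be a Wigner matrix and let $v=v_N$ be any unit vector. Suppose that $\gamma_N$ stays in a compact subset of $(0,\infty)$ and that $N^{1/3}|\gamma_N-1|\to\infty$. If $\gamma_N>1$, the highest eigenvalue equals $iY_*(1+o(1))$ in probability; discard it. Then the points
\begin{equation}\label{xy}
(x_j,y_j)=\Big(X_j\sqrt{\frac L{2\kappa}},\ N\kappa Y_j-L\Big)
\end{equation}
converge to the Poisson process on $\R^2$ with intensity $(2\pi)^{-1/2}e^{-x^2/2-y}$. In particular, for the remaining eigenvalues,
\[
\PP\big(N\kappa\max_jY_j-L\le y\big)\to e^{-e^{-y}},\qquad y\in\R .
\]
\end{theorem}

\noindent{\bf Remark 2.} The case of fixed $\gamma\ne1$ is the Gumbel conjecture of \cite[Remark 1]{FKP}. Every sequence $\gamma_N$ in a compact subset of $(0,\infty)$ has a subsequence covered by one of the two theorems. It follows that the ratio of the two largest imaginary parts tends to infinity in probability if and only if $N^{1/3}(\gamma_N-1)\to+\infty$. (For ``only if'' we use that $\mathcal Z_\alpha$ is infinite; see Appendix A.) In this sense the factor $N^\eps$ in the separation threshold of \cite{DE} can be removed.

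\medskip
In our last result $v$ is random, as in the question of Dubach and Erd\H os. For the GUE this is equivalent to fixing $v$.

\begin{theorem}\label{T3}
Let $H$ be a Wigner matrix and let $v$ be uniformly distributed on the unit sphere, independently of $H$. For every $\eps>0$ there is $C$ such that, for large $N$, the following holds with probability at least $1-\eps$. Every continuous path $z(\gamma)$, $\gamma\ge0$, of eigenvalues of \eqref{J} which tends to infinity satisfies $|z(0)|\le CN^{-1/3}$.
\end{theorem}

\noindent{\bf Remark 3.} We do not treat real symmetric or non-Gaussian invariant ensembles, nor $\gamma_N\to0$ or $\infty$. Theorem \ref{T3} is an upper bound, and we do not determine the limit law of $N^{1/3}z(0)$.

\section{Correlation functions at finite matrix dimensions}

In this section $H$ is a GUE matrix. Let $p_j$ be the orthonormal polynomials for the weight $e^{-Nx^2/2}$, and put $\psi_j(z)=p_j(z)e^{-Nz^2/4}$ and $a_j=\sqrt{j/N}$. Then
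\begin{equation}\label{rec}
z\psi_j=a_{j+1}\psi_{j+1}+a_j\psi_{j-1},\qquad \psi_j'=\tfrac N2(a_j\psi_{j-1}-a_{j+1}\psi_{j+1}).
\end{equation}
We write $K(z,z')=\sum_{j<N}\psi_j(z)\overline{\psi_j(z')}$ and $r=\psi_N/\psi_{N-1}$.

\subsection{Joint eigenvalue density and correlation functions}
If $H$ is a $k\times k$ GUE matrix with entries of variance $1/N$, the eigenvalues of \eqref{J} have the joint density \cite{FK,Ko}
\begin{equation}\label{jpdf}
\frac{\delta(\gamma-\sum_lY_l)}{k!\,g_k(\gamma)}\,\big|\det[\psi_{j-1}(z_l)]_{j,l\le k}\big|^2,\qquad g_k(u)=\frac{u^{k-1}}{(k-1)!}\,e^{Nu^2/2},
\end{equation}
on $\C_+^k$. Put $g=g_N$, and let $R_{N,n}$ be the $n$-point correlation function for $k=N$.

\begin{proposition}\label{exact}
Let $n<N$, $u=\gamma-\sum_{j\le n}Y_j>0$, $r_j=r(z_j)$, and
\[
k_{jl}=\frac{r_j-\overline r_l}{z_j-\overline z_l},\qquad
t_{jl}=\frac{iN(2+2r_j\overline r_l-z_j\overline r_l-\overline z_lr_j)-2ik_{jl}}{z_j-\overline z_l}.
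\]
Then
\begin{equation}\label{Rn}
R_{N,n}(z_1,\dots,z_n)=\frac{\prod_j|\psi_{N-1}(z_j)|^2}{g(\gamma)}\,\Big(\det\big[k_{jl}\partial-t_{jl}-\Sigma\big]_{j,l\le n}\,g\Big)(u).
\end{equation}
The determinant is a polynomial in the commuting symbols $\partial$ and $\Sigma$, of degree at most one in $\Sigma$. It acts by $\partial^pg=g^{(p)}$ and $\partial^p\Sigma g=(Nug(u))^{(p)}$.
\end{proposition}

\begin{proof}
Continuous functions on $[0,\infty)$ form an integral domain under convolution. We work in its field of fractions (Mikusi\'nski's operational calculus). There the inverse $\partial$ of the constant function one satisfies $\partial f=f'+f(0)$, with scalars identified with multiples of the unit.

Let $\psi=(\psi_0,\dots,\psi_{N-1})^T$ and $\mathcal G(Y)=\int\psi(z)\psi(z)^*dX$. By Andr\'eief's identity and the normalisation of \eqref{jpdf}, the leading $k\times k$ minor of $\mathcal G$ in this field is $g_k$. To compute $R_{N,n}$, expand both determinants in \eqref{jpdf} along the first $n$ columns and integrate out the other variables by the same identity. Jacobi's formula for complementary minors and the Cauchy--Binet formula then give
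\begin{equation}\label{Rn0}
g(\gamma)R_{N,n}=\Big(\det\big[\psi(z_l)^*\mathcal G^{-1}\psi(z_j)\big]_{j,l\le n}\,g\Big)(u).
\end{equation}

Let $e$ be the last basis vector. By \eqref{rec}, $2i\psi'=T\psi-iN\psi_Ne$, where $T$ is a Hermitian tridiagonal matrix with zero diagonal and $\|T\|\le2N$. Integration by parts gives $\mathcal G'=2i\int\psi'\psi^*dX$, and $\mathcal G(0)=I$. Hence $(\partial-T)\mathcal G-I$ vanishes outside its last row, and so does $\partial-T-\mathcal G^{-1}$. The latter matrix is Hermitian. Therefore
\[
\mathcal G^{-1}=\partial-T-\Sigma ee^*
\]
for some element $\Sigma$ of the field. Cramer's rule for the last diagonal entry reads $g_{N-1}/g=\partial-\Sigma$. Thus $\Sigma g=g'-g_{N-1}=Nug(u)$.

It remains to compute the entries in \eqref{Rn0}. The Christoffel--Darboux formula gives $K(z_j,z_l)=\psi_{N-1}(z_j)\overline{\psi_{N-1}(z_l)}\,k_{jl}$. Also
\[
\psi(z')^*T\psi(z)=2i\partial_zK(z,z')+iN\psi_N(z)\overline{\psi_{N-1}(z')}.
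\]
From \eqref{rec} we have $\psi_{N-1}'/\psi_{N-1}=\frac N2(z-2r)$ and $r'=N(1-zr+r^2)$. Substituting these gives $\psi(z_l)^*T\psi(z_j)=\psi_{N-1}(z_j)\overline{\psi_{N-1}(z_l)}\,t_{jl}$.
\end{proof}

For $n=1$ and $\gamma$ in a compact subset of $(0,\infty)$, formula \eqref{Rn0} and the bound on $\|T\|$ yield
\begin{equation}\label{crude}
R_{N,1}(z)\le CN\,\frac{g(\gamma-Y)}{g(\gamma)}\,K(z,z),\qquad Y\le\gamma/2 .
\end{equation}

\subsection{Density of the resolvent entry}
The next bound will keep eigenvalues away from the boundaries of test sets.

\begin{proposition}\label{dens}
Let $\zeta$ range over a compact subset of $\C_+$, put $\gamma=\im\zeta$, and let $Y\le\gamma/2$. The density of the random variable $-1/G_{vv}(z)$ at $\zeta$ is at most
\[
CNY^2\,\frac{g(\gamma-Y)}{g(\gamma)}\,K(z,z)\,e^{NXY\re\zeta/\gamma}.
\]
\end{proposition}

\begin{proof}
The solutions of $-1/G_{vv}(z)=\zeta$ are the eigenvalues $z_j(\zeta)$ of $H+\zeta vv^*$. Its characteristic polynomial has the form $P_0-\zeta P_1$ with real polynomials $P_0,P_1$. Therefore
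\[
z_j'(\zeta)=\frac{Y_j}\gamma\prod_{k\ne j}\frac{z_j-\overline z_k}{z_j-z_k}.
\]
By the change of variables $z=z_j(\zeta)$, for almost every $z$ the required density equals the one-point function of these eigenvalues at $z$, weighted by $|z_j'(\zeta)|^2$.

Adding $(\re\zeta)vv^*$ to $H$ multiplies its density by $\exp(N\re\zeta\,v^*Hv-\frac N2(\re\zeta)^2)$. Taking the imaginary part of $\Tr J^2$ shows that $\gamma\,v^*Hv=\sum_kX_kY_k$. So the joint density of the $z_j(\zeta)$ is \eqref{jpdf} times this explicit factor. Integrating out $N-1$ eigenvalues, we find that the required density is
\[
\frac{Y^2g_{N-1}(\gamma-Y)}{\gamma^2g(\gamma)}\,\frac{e^{-\frac N2\re z^2}}{\mathsf n_{N-1}}\,
e^{NXY\re\zeta/\gamma-\frac N2[(\re\zeta)^2-(\re\zeta')^2]}\;\E\big|\det(\overline z-H_{N-1}-\zeta'e_1e_1^*)\big|^2 .
\]
Here $\zeta'=(1-Y/\gamma)\zeta$, $H_k$ is a $k\times k$ corner of $H$, and $\mathsf n_k$ is the squared norm of the $k$th monic orthogonal polynomial.

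The last determinant is $\det(\overline z-H_{N-1})-\zeta'\det(\overline z-H_{N-2})$. Now use the classical identity $\E|\det(z-H_k)|^2=\mathsf n_k\sum_{j\le k}|p_j(z)|^2$, together with $\mathsf n_{N-2}\le2\mathsf n_{N-1}$ and $g_{N-1}(u)=(N-1)g(u)/u$. This gives the bound for almost every $z$. It extends to every $z$ because the law of $G_{vv}(z)$ is weakly continuous in $z$.
\end{proof}

\section{Proof of Theorems \ref{T1} and \ref{T2} for the GUE}

We write $A\prec B$ if, for all $\eps,D>0$, we have $\PP(|A|>N^\eps B)\le N^{-D}$ for large $N$, uniformly in the deterministic parameters. Let $\lambda_1\ge\dots\ge\lambda_N$ be the eigenvalues of a Wigner matrix, let $\lsc_j$ be the corresponding quantiles of the semicircle law, and put $s_N=N^{-1}\Tr G$. We use the local laws and rigidity \cite{EYY1,BEKYY}. For deterministic unit vectors $x,y$, and simultaneously for all $|z|\le C$ with $Y\ge1/(2N)$,
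\begin{equation}\label{law}
s_N-s\prec\frac1{NY},\qquad G_{xy}-s\,x^*y\prec\frac1{\sqrt{NY}},\qquad
\lambda_j-\lsc_j\prec\frac{N^{-2/3}}{\min(j,N+1-j)^{1/3}} .
\end{equation}
The resolvent bounds are stated in those papers for $Y\ge N^{-1+\eps}$. They extend downwards because $Y\im G_{xx}$ increases with $Y$ and $|G'_{xy}|\le(\im G_{xx}\im G_{yy})^{1/2}/Y$.

From $z=-s-1/s$ we also obtain, for bounded $z$ and for $\gamma$ in a compact subset of $(0,\infty)$,
\begin{equation}\label{stab}
|s(z)-i/\gamma|\ge c\,|z-iY_*| .
\end{equation}

\subsection{The resolvent in a uniformly distributed direction}
Let $H$ be Wigner and let $v$ be uniform on the sphere and independent of $H$. By unitary invariance this covers the GUE with any $v$. Then
\begin{equation}\label{dir}
G_{vv}(z)=\sum_j\frac{\omega_j}{\lambda_j-z},
\end{equation}
where $(\omega_j)$ is uniform on the simplex and independent of $H$. Given $H$, the variable $G_{vv}(z)$ thus has a log-concave law with mean $s_N$, and
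\begin{equation}\label{cov}
\E_v|G_{vv}-s_N|^2=\frac{Y^{-1}\im s_N-|s_N|^2}{N+1},\qquad \E_v(G_{vv}-s_N)^2=\frac{s_N'-s_N^2}{N+1}.
\end{equation}
A log-concave density on $\R$ or $\R^2$ with mean zero and identity covariance is at most $Ce^{-c|x|}$, with absolute constants \cite{KS}.

Let $\Omega$ be the event that $\|H\|\le5/2$ and $|s_N-s|\le(NY)^{-3/4}$ for $|z|\le C$, $Y\ge N^{-0.995}$. By \eqref{law}, $\PP(\Omega)\to1$. On $\Omega$ we have $\E_v|G_{vv}-s|^{10}\le C(NY)^{-5}$. Subharmonicity then gives, for any square $\square$ of side $h/10$ lying at heights at least $h\ge N^{-3/4}$ in a fixed bounded region,
\begin{equation}\label{sup}
\E_v\sup_\square|G_{vv}-s|^{10}\le C(Nh)^{-5}.
\end{equation}

\begin{lemma}\label{rouche}
Let $d\ge h\ge N^{-3/4}$. With probability at least $1-o(1)-C(d/h)^2(Nhd^2)^{-5}$,
\[
|G_{vv}-s|<\tfrac12|s-i/\gamma|\qquad\text{whenever}\quad |X|\le3,\quad h\le Y\le\gamma+1,\quad |z-iY_*|\ge d .
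\]
\end{lemma}

\begin{proof}
Cover the region by squares of side $h/10$. For $k\ge1$, at most $Ck(d/h)^2$ of them are at distance about $kd$ from $iY_*$. By \eqref{stab} and \eqref{sup}, the inequality fails on such a square with probability at most $C(Nhk^2d^2)^{-5}$. Sum over $k$.
\end{proof}

On $\Omega$ every eigenvalue of $J$ satisfies $|X_j|\le5/2$ and $Y_j\le\gamma$. So on the event of the lemma there is no eigenvalue above height $h$ outside the disc $|z-iY_*|<d$.

\subsection{Asymptotic form of the determinant}
Let $H$ be GUE. Take $|X_j|\le1/2$ and comparable heights $Y_j\asymp Y$ with $N^{-1}\ll Y\le CN^{-1/3}$. Put $b_j=r_j+1/r_j-z_j$. Substituting $z_j=r_j+1/r_j-b_j$ in the numerators gives the identity
\begin{align*}
\mathsf M_{jl}&:=N(u+u^{-1})k_{jl}-t_{jl}-Nu\\
&\phantom{:}=k_{jl}\Big[\frac Nu\Big(1-\frac{iu}{r_j}\Big)\Big(1+\frac{iu}{\overline r_l}\Big)+\frac{2i}{z_j-\overline z_l}
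+N\,\frac{b_j(u-i\overline r_l)-\overline b_l(u+ir_j)}{r_j-\overline r_l}\Big].
\end{align*}
By \eqref{PR}, $r_j=-1/s(z_j)+o(1/(NY))$. Hence $Nb_j=o(1/Y)$, and
\begin{equation}\label{M}
\mathsf M_{jl}=k_{jl}\Big[\frac Nu\big(1+ius(z_j)\big)\overline{\big(1+ius(z_l)\big)}+\frac{2i}{z_j-\overline z_l}+o\Big(\frac1Y\Big)\Big].
\end{equation}

Define numbers $\beta_p$ by
\begin{equation}\label{beta}
\sum_p\beta_p\frac{x^p}{p!}=e^{-N(u+1/u)x}\frac{g(u+x)}{g(u)}
=\exp\Big(\frac N2(1-u^{-2})x^2+\frac{Nx^3}{3u^3}+O(|x|+N|x|^4)\Big).
\end{equation}
In \eqref{Rn} write $\partial=N(u+1/u)+\varepsilon$ and $\Sigma=Nu+\sigma$. We obtain
\begin{equation}\label{Rn2}
R_{N,n}=\frac{g(u)}{g(\gamma)}\prod_j|\psi_{N-1}(z_j)|^2\cdot\det\big[\mathsf M_{jl}+k_{jl}\varepsilon-\sigma\big],
\end{equation}
where, after expanding the determinant, $\varepsilon^p$ is replaced by $\beta_p$ and $\varepsilon^p\sigma$ by $Np\beta_{p-1}$. For the prefactor we use \eqref{PR0} and, with $M=\sum_jY_j$,
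\begin{equation}\label{gg}
\log\frac{g(\gamma-M)}{g(\gamma)}=-N(2+\kappa)M+\frac N2(1-\gamma^{-2})M^2-\frac{NM^3}{3\gamma^3}+O(M+NM^4).
\end{equation}

\begin{proof}[\bf Proof of Theorem \ref{T1} for the GUE]
Write $\omega_j=E_j/\sum_lE_l$ with independent standard exponential variables $E_j$. Then
\[
G_{vv}-s_N=\frac1{\sum_lE_l}\sum_j(E_j-1)\Big(\frac1{\lambda_j-z}-s_N\Big).
\]
Condition on $H\in\Omega$, put $z=N^{-1/3}w$, and replace $\sum_lE_l$ by $N$ using the law of large numbers. After multiplication by $N^{1/3}$ we have a sum of independent centred terms with coefficients $O(N^{-1/3})$. Its covariances are
\[
N^{-1/3}\Big[\frac{s_N(z)-\overline{s_N(z')}}{z-\overline{z'}}+O(1)\Big]\to\mathcal S(w,w'),\qquad
N^{-1/3}\Big[\frac{s_N(z)-s_N(z')}{z-z'}+O(1)\Big]\to0 .
\]
Lyapunov's theorem gives convergence of finite-dimensional distributions, and \eqref{sup} gives tightness. Since $N^{1/3}(s_N-i/\gamma)\to\phi_\alpha(w)$, we conclude that
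\[
N^{1/3}\big(G_{vv}(N^{-1/3}w)-i/\gamma\big)\to f_\alpha(w)
\]
in distribution, in the topology of locally uniform convergence.

Almost surely $f_\alpha$ has no zero on a given line, because its zeros have a density. Hurwitz's theorem therefore gives convergence of the counts in rectangles. Next apply Lemma \ref{rouche} with $h=mN^{-1/3}$ and $d=RN^{-1/3}$. The probability of a rescaled eigenvalue above height $m$ and outside a disc of radius $R$ about $N^{1/3}iY_*$ is at most $C_mR^{-8}+o(1)$. This extends the convergence to half-planes and proves (a).

Formula \eqref{pn} and the stated properties of $F_\alpha$ are proved in Appendix A. Together with (a) they give (c).

Finally, let $z_j=N^{-1/3}w_j$. By \eqref{M}--\eqref{gg}, the quantities $N^{-1/3}k_{jl}$, $N^{-2/3}\mathsf M_{jl}$ and $N^{-p/3}\beta_p$ converge locally uniformly, and the prefactor in \eqref{Rn2} converges to $(4\pi)^{-n}e^{-Q}$. Thus $N^{-2n/3}R_{N,n}$ has a continuous, locally uniform limit for every $n$. In particular, counts in rectangles have bounded moments of all orders. By (a) and uniform integrability, the limit is $p_{\alpha,n}$.
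\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{T2} for the GUE]
Now $\Theta\to\infty$. Put $\eta=L/(N\kappa)$, and let $(x_j,y_j)$, $j\le n$, range over a compact set. Then $Y_j\sim\eta$, $N\eta\to\infty$ and $|z_j|=o(\sqrt\kappa)$. By \eqref{M},
\[
\mathsf M_{jl}=N\kappa\,k_{jl}(1+o(1)),\qquad k_{jl}=\frac{2i+o(1)}{z_j-\overline z_l}.
\]
Cauchy's estimate in \eqref{beta} on the circle $|x|=\Theta^{1/2}/(N\kappa)$ gives $|\beta_p|\le C_p(N\kappa\,\Theta^{-1/2})^p$. Relative to $(N\kappa/\eta)^n$, the terms in \eqref{Rn2} containing $\varepsilon$ but not $\sigma$ are therefore $O(\Theta^{-1/2})$. Those containing $\sigma$ are $O(L\Theta^{-2})$.

Both $N\sqrt\kappa\,\eta^2$ and $N\eta^3$ tend to zero. So \eqref{gg} and \eqref{PR0} give, uniformly,
\[
R_{N,n}=\big(\det[\eta k_{jl}]+o(1)\big)\prod_{j\le n}\frac{N\kappa}{4\pi\eta}\,e^{-L-y_j-x_j^2/2}.
\]
The entries $\eta k_{jl}$ are bounded and the diagonal ones tend to $1$. If $x_j\ne x_l$, then $\eta k_{jl}\to0$, because $|X_j-X_l|/\eta\asymp\Theta L^{-3/2}$. The Jacobian of \eqref{xy} is $\sqrt{2\kappa/L}/(N\kappa)$ per point, and $\Theta e^{-L}L^{-3/2}\to2\sqrt\pi$. By bounded convergence, all joint factorial moments of counts in rectangles tend to those of the stated Poisson process.

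To pass to half-planes, put $h=\Theta^{1/3}/(N\kappa)$. Then $h\gg\eta$, while $N\sqrt\kappa\,h^2$ and $Nh^3$ tend to zero. For $\eta/2\le Y\le h$ and all $X$,
\[
R_{N,1}(z)\le\frac{CN}Y(\kappa+X^2)\,e^{-N\kappa Y-NYX^2/5}.
\]
This follows from \eqref{gg} and \eqref{K}, combined with \eqref{M} and \eqref{Rn2} for $|X|\le1/2$ and with \eqref{crude} otherwise. In the coordinates \eqref{xy} the density is thus at most $C(1+x^2)e^{-y-x^2/5}$. Hence no points below height $h$ escape to infinity within a test half-plane.

Above height $h$ use Lemma \ref{rouche} with $d=\eps|Y_*|$, for a small fixed $\eps$. Here $d/h\asymp\Theta^{2/3}$ and $Nhd^2\asymp\Theta^{1/3}$, so the failure probability is $O(\Theta^{-1/3})+o(1)$. If $\gamma<1$, there is no eigenvalue above $h$. If $\gamma>1$, Rouch\'e's theorem gives exactly one, and it lies within $\eps Y_*$ of $iY_*$.
\end{proof}

\section{Proof of Theorems \ref{T1} and \ref{T2} for Wigner matrices}

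Let $\gamma$ stay in a compact subset of $(0,\infty)$, and let $N^{-1}\le\eta\le N^{-1/4}$. Put
\[
\rho=\sqrt{N\eta},\qquad f(z)=\rho\,\big(G_{vv}(z)-i/\gamma\big).
\]
Consider a fixed number of open rectangles with sides parallel to the axes, contained in $\{|X|\le3,\ \eta\le Y\le\gamma+1\}$. They may depend on $N$. Let $\mathcal N$ be the vector of the numbers of eigenvalues of $J$ in them. Let $\Gamma$ be the union of their boundaries and $\Gamma^+=\Gamma+[-N^{-1/2},N^{-1/2}]$.

\begin{proposition}\label{comp}
Suppose that, for the GUE and every $\eps>0$,
\begin{equation}\label{hyp}
\PP\Big(\min_{\Gamma^+}|f|\le N^{-\eps}\Big)\to0 .
\end{equation}
Then, for every Wigner matrix and every unit vector $v$, the total variation distance between the law of $\mathcal N$ and its law for the GUE tends to zero.
\end{proposition}

We prove this in four steps. Throughout them $\delta=N^{-1/2000}$ and $t=\delta^5$.

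\subsection{A smooth indicator}
The numbers $s(il)$, $1\le l\le7$, are distinct and nonzero. So there are bounded analytic functions $c_l(z)$, polynomial in $s(z)$, with $\sum_lc_l(z)s(il)^k=s(z)^k$ for $1\le k\le7$. Put
\[
\mathsf R(z)=\rho\Big[G(z)-\sum_lc_l(z)G(il)\Big],\qquad \widetilde f(z)=v^*\mathsf R(z)v+\rho\,(s(z)-i/\gamma).
\]
For unit $v$, \eqref{law} gives, uniformly on the rectangles,
\begin{equation}\label{ff}
\widetilde f-f\prec\rho N^{-1/2}\le N^{-1/8}.
\end{equation}

The subtraction removes the large part of every derivative. Let $x,y$ be deterministic unit vectors and let $B_1,\dots,B_k$ be deterministic Hermitian matrices of bounded rank, with $0\le k\le6$. Then, for $z\in\Gamma$,
\begin{equation}\label{DR}
x^*D_H^k\mathsf R(z)[B_1,\dots,B_k]\,y\prec\prod_j\|B_j\| .
\end{equation}
Indeed, $x^*D^k_HG[B_1,\dots,B_k]y$ is a finite sum of products of $k+1$ entries $G_{x'y'}$. Replacing each entry by $s\,x'^*y'$ costs $O_\prec(\rho^{-1}\prod_j\|B_j\|)$. The resulting terms are proportional to $s^{k+1}$, and they cancel in $\mathsf R$.

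Let $\Gamma'$ be an $N^{-4}$-net of $\Gamma$ with $O(N^4)$ points. Let $\chi:[0,\infty)\to[0,1]$ be smooth, equal to $1$ on $[0,1/2]$ and to $0$ on $[1,\infty)$. Let $\widetilde{\mathcal N}$ be the vector counting zeros of $\widetilde f$ in the rectangles. For any set $\mathcal A$ of integer vectors define
\[
\mathcal Y=\sum_{z\in\Gamma'}\Big(\frac{2\delta^2}{\delta^2+|\widetilde f(z)|^2}\Big)^{10^4},\qquad
F(H,v)=\mathbf 1\{\widetilde{\mathcal N}\in\mathcal A\}\,\chi(\mathcal Y).
\]
For $\|v\|\le2$ we have $|\widetilde f'|\le CN^3$ deterministically. It follows that, for large $N$,
\begin{equation}\label{Y}
\mathcal Y\le1\ \Rightarrow\ \min_\Gamma|\widetilde f|\ge\delta/2,\qquad\qquad \min_\Gamma|\widetilde f|\ge\delta^{1/2}\ \Rightarrow\ \chi(\mathcal Y)=1 .
\end{equation}
By the first implication, $\widetilde{\mathcal N}$ is locally constant near $\{\mathcal Y\le1\}$. Hence $F$ is smooth. Moreover $F(UHU^*,Uv)=F(H,v)$ for unitary $U$.

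Each summand of $\mathcal Y$, as a function of $\widetilde f(z)$, has $k$th derivatives bounded by $C\delta^{-k}$ times the summand itself. Derivatives of $F$ vanish unless $\mathcal Y\le1$, so the size of the net does not enter their bounds. By \eqref{DR}, for $\|v\|\le1$ and $k+l\le6$,
\begin{equation}\label{DF}
D_H^kD_v^lF[B_1,\dots,B_k;y_1,\dots,y_l]\prec\delta^{-k-l}\prod_j\|B_j\|\prod_j\|y_j\| .
\end{equation}

Write $H=\sum_\nu x_\nu B_\nu$ in the standard orthonormal basis of Hermitian matrices. The coordinates $x_\nu$ are independent with variance $1/N$. By a resolvent expansion, \eqref{DF} holds uniformly when one coordinate is replaced by any number of modulus at most $N^{-2/5}\le\rho^{-1}$. The derivatives also obey deterministic bounds $N^C$. We may therefore use \eqref{DF} for expectations and for Taylor remainders, at the cost of a factor $N^{o(1)}$.

\subsection{Changing the vector}
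We claim that, for all unit vectors $v$ and $v'$,
\begin{equation}\label{rot}
|\E F(H,v)-\E F(H,v')|\le N^{-1/2+o(1)}\delta^{-6}.
\end{equation}
After changing the phase of $v'$, we can write $v'=e^{\theta_0A}v$ with $\theta_0\in[0,\pi]$ and $A=yv^*-vy^*$, where $y\perp v$ is a unit vector. Put $\ell_a=(|v_a|^2+|y_a|^2)^{1/2}$. Then $\|Ae_a\|=\ell_a$ and $\sum_a\ell_a\le\sqrt{2N}$. Every $x$ in the span of $v$ and $y$ satisfies $|x_b|\le\|x\|\ell_b$.

Let $v_\theta=e^{\theta A}v$ and $C_\nu=B_\nu A-AB_\nu$. Unitary covariance and the cumulant expansion in $x_\nu$ give
\begin{align*}
\frac d{d\theta}\E F(H,v_\theta)&=\sum_\nu\E\,x_\nu D_HF[C_\nu]\\
&=\frac1N\sum_\nu\E D_H^2F[B_\nu,C_\nu]+\frac12\sum_\nu\E x_\nu^3\;\E D_H^3F[B_\nu,B_\nu,C_\nu]+\mathcal E .
\end{align*}
If $B_\nu$ is supported on the indices $a,b$, then $\|C_\nu\|\le C(\ell_a+\ell_b)$. Hence
\[
|\mathcal E|\le N^{-2+o(1)}\delta^{-4}\sum_{a,b}(\ell_a+\ell_b)\le N^{-1/2+o(1)}\delta^{-4}.
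\]
The first sum vanishes identically, because $D_H^2F$ is symmetric and $B\mapsto BA-AB$ is antisymmetric for the trace inner product. Diagonal $B_\nu$ contribute at most $N^{-1+o(1)}\delta^{-3}$ to the second sum.

For the off-diagonal terms we use a sign symmetry. Let $B=B_\nu=\varsigma e_ae_b^*+\overline\varsigma e_be_a^*$ with $a\ne b$ and $|\varsigma|=2^{-1/2}$, and put $W_b(x)=xe_b^*+e_bx^*$. Then
\[
C_\nu=W_b(-\varsigma Ae_a)+W_a(-\overline\varsigma Ae_b).
\]
The two parts are treated alike. Put $x=-\varsigma Ae_a$, $\Phi(H)=D_H^3F(H,v_\theta)[B,B,W_b(x)]$ and $S=I-2e_be_b^*$.

The matrix $SHS$ differs from $H$ only in the signs of $2(N-1)$ coordinates, so the first two moments of all coordinates are unchanged. Replacing these coordinates one at a time and using \eqref{DF} with $k=6$, we get
\[
|\E\Phi(SHS)-\E\Phi(H)|\le N^{-1/2+o(1)}\delta^{-6}\ell_a .
\]
On the other hand, $SBS=-B$ and $SW_b(x)S=-W_b(Sx)$. By covariance and \eqref{DF},
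\[
\Phi(SHS)=-D_H^3F(H,Sv_\theta)[B,B,W_b(Sx)]=-\Phi(H)+O_\prec(\delta^{-4}\ell_a\ell_b),
\]
since $\|Sv_\theta-v_\theta\|\le2\ell_b$ and $\|Sx-x\|\le2\ell_a\ell_b$. Consequently $|\E\Phi(H)|\le N^{o(1)}\delta^{-6}\ell_a(N^{-1/2}+\ell_b)$. Multiplying by $|\E x_\nu^3|\le CN^{-3/2}$ and summing over $a,b$ gives $N^{-1/2+o(1)}\delta^{-6}$. This proves \eqref{rot}.

\subsection{Adding a Gaussian component}
By \cite[Lemma 3.4]{EYY2}, there is a Wigner matrix $H^0$ with the following property. If $V$ is an independent GUE matrix, the coordinates of
\[
\widetilde H=e^{-t/2}H^0+\sqrt{1-e^{-t}}\,V
\]
have the same first three moments as those of $H$, and their fourth moments differ by $O(tN^{-2})$. Replace the $N^2$ coordinates one at a time, using Taylor's formula to fifth order and \eqref{DF}. Uniformly in the unit vector $v'$, this gives
\begin{equation}\label{four}
|\E F(H,v')-\E F(\widetilde H,v')|\le N^{o(1)}\big(t\delta^{-4}+N^{-1/2}\delta^{-5}\big)\to0 .
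\end{equation}

\subsection{Coupling the eigenvalues}
Run Dyson Brownian motion, in its Ornstein--Uhlenbeck form and with the same noise, from the spectrum of $H^0$ and from that of an independent GUE matrix. At time $t$ this gives points $\lambda_j$ distributed as the spectrum of $\widetilde H$, and points $\mu_j$ distributed as a GUE spectrum. Put $\Delta_j=\lambda_j-\mu_j$ and $\varrho_k=(4-(\lsc_k)^2)^{1/2}\ge cN^{-1/3}$. Theorem 1.2 of \cite{LX} states that, for all $k$,
\[
\Delta_k-U(\lsc_k)\prec\frac1{N^2t\varrho_k(t+\varrho_k)^2},\qquad
U(x)=\frac{2\sinh(t/2)}N\sum_j\frac{\lambda_j(0)-\mu_j(0)}{|\lsc_j-x^t|^2},
\]
where $x^t=x\cosh(t/2)+i\sqrt{4-x^2}\sinh(t/2)$. We have simplified their expression using $\im s(x^t)=\frac12e^{-t/2}\sqrt{4-x^2}$.

The denominator $|\lsc_j-x^t|^2$ is a quadratic polynomial in $x$ and is at least $ct^4$ on $[-2,2]$. By rigidity, $\sum_j|\lambda_j(0)-\mu_j(0)|\prec1$. Thus $|U|+|U'|\prec N^{-1}t^{-7}$. Using rigidity again, with probability tending to one we have, for all $j$ and $k$,
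\[
|\Delta_j|\le\frac{t^{-8}}N,\qquad |\Delta_j-\Delta_k|\le\frac{t^{-8}}N\big(|\mu_j-\mu_k|+N^{-2/3}\big).
\]

Take $v'$ uniform on the sphere, and use the same weights $\omega_j$ in \eqref{dir} for both spectra. For $\theta\in[0,1]$ put
\[
f^\theta(z)=\rho\Big(\sum_j\frac{\omega_j}{\mu_j+\theta\Delta_j-z}-\frac i\gamma\Big).
\]
Given $z\in\Gamma$, let $\mu_k$ be the point nearest to $z$, and put $z'=z-\theta\Delta_k\in\Gamma^+$. We have $|\mu_j-\mu_k|\le2|\mu_j-z|$ and $|\mu_j-z'|\ge1/N$. Hence $|\Delta_j-\Delta_k|\le4t^{-8}N^{-2/3}|\mu_j-z'|$, and
\[
|f^\theta(z)-f^0(z')|\le8\rho\,t^{-8}N^{-2/3}\sum_j\frac{\omega_j}{|\mu_j-z'|}\prec N^{-1/4}.
\]
Here we used $\rho\le N^{3/8}$, $\omega_j\prec1/N$ and rigidity.

By \eqref{hyp}, with probability tending to one $|f^\theta|\ge\delta^{1/3}$ on $\Gamma$ for every $\theta$. No zero crosses $\Gamma$ during this homotopy, so $f^1$ and $f^0$ have the same counts. By \eqref{ff}, \eqref{Y} and Rouch\'e's theorem,
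\begin{equation}\label{end}
\E F(\widetilde H,v')=\PP_{\rm GUE}(\mathcal N\in\mathcal A)+o(1).
\end{equation}

\begin{proof}[\bf Proof of Proposition \ref{comp}]
Average \eqref{rot} and \eqref{four} over $v'$ and use \eqref{end}. We obtain $\E F(H,v)=\PP_{\rm GUE}(\mathcal N\in\mathcal A)+o(1)$, uniformly in $\mathcal A$. Taking $\mathcal A$ to be the set of all vectors shows that $\E\chi(\mathcal Y)\to1$ for $(H,v)$. By \eqref{Y}, \eqref{ff} and Rouch\'e's theorem, $\widetilde{\mathcal N}=\mathcal N$ with probability tending to one. Hence $\E F(H,v)=\PP(\mathcal N\in\mathcal A)+o(1)$.
\end{proof}

\begin{proof}[\bf Proof of Theorems \ref{T1} and \ref{T2}]
Fix test sets, and undo the rescaling. Replace each half-plane by the rectangle with the same lower side, with vertical sides $X=\pm3$ and with top $Y=\gamma+1$. On $\|H\|\le5/2$ this does not change the counts. Let $\eta$ be the height of the lowest side. We verify \eqref{hyp} for the GUE.

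On the new vertical sides $|\re G_{vv}|\ge c$, and on the top $|G_{vv}|\le1/(\gamma+1)$. So $|f|\ge c$ there. In both regimes, all the other sides lie at heights $Y\asymp\eta\le CN^{-1/3}$, the vertical ones have $|X|\le C/\rho$, and
\[
e^{-N\kappa Y}\le C\rho\eta\le C,\qquad \rho^2\kappa\le C\log N,\qquad N\sqrt\kappa\,\eta^2\le C .
\]

Let $\delta=N^{-\eps}$ with $0<\eps<1/4$. If $|f(z)|\le2\delta$, then $\zeta=-1/G_{vv}(z)$ lies within $C\delta/\rho$ of $i\gamma$. For such $\zeta$, replacing $\gamma$ by $\im\zeta$ changes \eqref{gg} by $O(\rho\sqrt\kappa+1)$, and $NXY\re\zeta=O(\rho|X|)$. Proposition \ref{dens} and \eqref{K} therefore give
\[
\PP(|f(z)|\le2\delta)\le N^{o(1)}\delta^2\rho\eta\,e^{-c\rho^2X^2}.
\]
By \eqref{law} and Cauchy's estimate, $|f'|\prec\eta^{-1}+\rho|s'|\le C(1+\rho|X|)/\eta$. Cover $\Gamma^+$ by squares of side $\delta^{5/4}\eta/(1+\rho|X|)$. With probability tending to one, $f$ varies by less than $\delta$ on each square.

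We now take a union bound. A horizontal side contributes at most $N^{o(1)}\delta^{3/4}$. A thickened vertical side contributes at most $N^{o(1)}(\delta^{3/4}+\delta^{-1/2}\rho N^{-1/2})$. Both tend to zero, since $\rho\le CN^{1/3}$. This proves \eqref{hyp}, and Proposition \ref{comp} transfers the limits of all counts from the GUE.

It remains to locate the outlier in Theorem \ref{T2} when $\gamma>1$. If $Y_*\ge N^{-1/4}$, then \eqref{law}, \eqref{stab} and Rouch\'e's theorem give an eigenvalue within $\eps Y_*$ of $iY_*$. Otherwise apply Proposition \ref{comp}, with $\eta=Y_*/2$, to the square with centre $iY_*$ and side $\eps Y_*$. For this square \eqref{hyp} follows from Lemma \ref{rouche}, which gives $|f|\ge c\,\eps\,\Theta^{1/2}$ on $\Gamma^+$.

Finally, the count in the half-plane $\{y>y_0\}$ converges to one plus a Poisson variable of mean $e^{-y_0}$. Letting $y_0\to\infty$ shows that the eigenvalue near $iY_*$ is the highest, and that it accounts for the extra point.
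\end{proof}

\section{Proof of Theorem \ref{T3}}

We follow the path backwards from infinity, through three ranges of $\gamma$. Fix a large constant $\Lambda$ and put $\gamma_1=1+\Lambda N^{-1/3}$. We condition on $H\in\Omega$. By rigidity we may also assume that every subinterval of $[-3/2,3/2]$ of length $N^{-0.99}$ contains an eigenvalue of $H$.

\smallskip
\emph{The range $\gamma\ge\gamma_1$.} Cover the region $\{|X|\le Y,\ \frac12\Lambda N^{-1/3}\le Y\le11\}$ by boundedly many squares on each dyadic scale. By \eqref{sup}, for any fixed $c_0>0$ we have $|G_{vv}-s|\le c_0Y$ throughout this region, with probability at least $1-C\Lambda^{-15}$. Take $c_0$ small. By \eqref{stab} and Rouch\'e's theorem, for every $\gamma\in[\gamma_1,7]$ the disc $|z-iY_*|<Y_*/2$ then contains exactly one eigenvalue, and its boundary contains none.

For $\gamma\ge7$, the Bauer--Fike theorem places one eigenvalue in $|z-i\gamma|\le5/2$ and the others in $|z|\le5/2$. A path tending to infinity therefore lies in the disc about $iY_*$ at $\gamma=7$, and it stays in that moving disc down to $\gamma_1$. Thus $|z(\gamma_1)|\le3\Lambda N^{-1/3}$.

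\smallskip
\emph{The range $N^{-1/10}\le\gamma\le\gamma_1$.} Here we bound the length of the path by an area. Put $\tau=1/\gamma$. By \eqref{law} and the bound $|s|\le1-cY$, with probability tending to one the path stays below height $N^{-1/4}$. Consider the regions
\[
U_1=\{|X|<1,\ N^{-0.99}<Y<N^{-1/4}\},\qquad U_2=\{|X|<1,\ 0<Y<2N^{-0.99}\}.
\]
For $k=1,2$ let $S_k(\zeta)$ be the sum of $|G_{vv}'(z)|^{-2}$ over the solutions $z\in U_k$ of $G_{vv}(z)=\zeta$. The path is piecewise analytic in $\tau$, and its speed in $U_k$ is at most $S_k(i\tau)^{1/2}$. The function $S_k$ is lower semicontinuous. Its integral over a set $A$ is the area of $\{z\in U_k:G_{vv}(z)\in A\}$.

For $z\in U_1$, the first quantity in \eqref{cov} is of order $1/(NY)$ and the second is $o(1/(NY))$. By log-concavity, the density of $G_{vv}(z)$ at $\zeta$ is at most $CNYe^{-c\sqrt{NY}|\zeta-s(z)|}$. Take $A$ to be a shrinking disc about $i\tau$. Fatou's lemma and \eqref{stab} give, for $1/\gamma_1\le\tau\le2$,
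\[
\E_vS_1(i\tau)\le C\int_{U_1}NYe^{-c\sqrt{NY}|z-iY_*|}d^2z
\le C\int_0^\infty\sqrt{NY}\,e^{-c\sqrt{NY}|Y-Y_*|}dY\le\frac{C_\Lambda}{1+N|\tau-1|^3}.
\]
For $\tau\ge2$ we have $|i\tau-s|\ge1$, so $\E_vS_1(i\tau)=O(N^{-10})$. Hence $\E_v\int S_1(i\tau)^{1/2}d\tau\le C_\Lambda N^{-1/3}$, the integral being over the present range.

For $z\in U_2$, one of the numbers $\re(\lambda_j-z)^{-1}$ is at least $cN^{0.99}$ and another is negative. The variance of $\re G_{vv}(z)$ is the empirical variance of these numbers divided by $N+1$, so it is at least $cN^{-0.02}$. By log-concavity, the density of $\re G_{vv}(z)$ is at most $CN^{0.01}$. Take $A$ to be a shrinking strip about the imaginary axis. Fatou's lemma gives $\E_v\int S_2(i\tau)d\tau\le CN^{-0.98}$. Since $\tau\le N^{1/10}$, the Cauchy--Schwarz inequality yields $\E_v\int S_2(i\tau)^{1/2}d\tau\le CN^{-0.44}$.

By Markov's inequality there is a constant $C'$ such that, with probability as close to one as we wish, the path stays in $|X|<C'N^{-1/3}$ throughout this range.

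\smallskip
\emph{The range $\gamma\le N^{-1/10}$.} By rigidity and the pigeonhole principle, there are points $x_\pm\in\pm[C'N^{-1/3},2C'N^{-1/3}]$ at distance at least $c/N$ from the spectrum of $H$. On the vertical lines through them,
\[
|G_{vv}|\le\sum_j\frac{\omega_j}{|\lambda_j-x_\pm|}\prec1 .
\]
On the path, however, $|G_{vv}|=1/\gamma\ge N^{1/10}$. So the path cannot cross these lines, and $|z(0)|\le2C'N^{-1/3}$. Choosing first $\Lambda$ and then $C'$ large completes the proof. \qed

\appendix

\section{Correlation functions of the limiting process}

The Kac--Rice formula \cite[Chapter 6]{AW} expresses $p_{\alpha,n}$ as a product of two factors. The first is the density of $(f_\alpha(w_k))_{k\le n}$ at zero. The second is the expectation of $\prod_k|f_\alpha'(w_k)|^2$ given that these values vanish.

Let $\mathsf b_k(w)=(w-w_k)/(w-\overline w_k)$. We have $\mathcal S(w_1,w_1)=1/m_1$, and direct calculation gives
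\begin{align*}
\mathcal S(w,w')-m_1\mathcal S(w,w_1)\mathcal S(w_1,w')&=\mathsf b_1(w)\overline{\mathsf b_1(w')}\,\mathcal S(w,w'),\\
\phi_\alpha(w)-m_1\mathcal S(w,w_1)\phi_\alpha(w_1)&=\mathsf b_1(w)\,\phi_{\alpha-m_1}(w).
\end{align*}
Thus $f_\alpha$, conditioned to vanish at $w_1$, has the law of $\mathsf b_1f_{\alpha-m_1}$. For the centred function this observation is in \cite{PV}. Put $\alpha_k=\alpha-m_1-\dots-m_k$, so that $\alpha_0=\alpha$ and $\alpha_n=a$. By iteration, conditioning on all $n$ zeros gives the law of $\mathsf b_1\cdots\mathsf b_nf_a$, and the density at zero is
\[
\prod_k\frac{m_k}\pi\,e^{-m_k|\phi_{\alpha_{k-1}}(w_k)|^2}\prod_{j<k}|\mathsf b_j(w_k)|^{-2}.
\]
Since $m_k|\phi_{\alpha_{k-1}}(w_k)|^2=\frac13(\alpha_{k-1}^3-\alpha_k^3)+\frac1{12}\im w_k^3$, the exponents add up to $Q$. Also $|\mathsf b_k'(w_k)|=1/(2m_k)$. Therefore
\[
p_{\alpha,n}=\frac{e^{-Q}}{\prod_k4\pi m_k}\prod_{j<k}|\mathsf b_j(w_k)|^2\ \E\prod_k|f_a(w_k)|^2 ,
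\]
and Wick's formula gives \eqref{pn}.

Put $M=\sum_km_k$. From $\sum_km_k^3\le M^3$ we get $Q\ge M(\alpha-M/2)^2+\frac14\sum_km_kq_k^2$. H\"older's inequality bounds the last expectation by $\prod_k2(n/m_k+|\phi_a(w_k)|^2)$. Fix $m_0>0$ and let $m\ge m_0$. If all $m_k>m$, then $n\le M/m_0$. Integrating first over the $q_k$, we find
\[
\int_{m_1,\dots,m_n>m}p_{\alpha,n}\le\int_{nm}^\infty C^n(1+M)^{3n}e^{-M(\alpha-M/2)^2}dM\le C'e^{-n^3m^3/5},
\]
with constants depending only on $\alpha$ and $m_0$.

So $\mathcal Z_\alpha$ has finitely many points above height $m$, and the inclusion--exclusion series for the probability of having none converges absolutely to $F_\alpha(m)$. By Bonferroni's inequalities, $1-F_\alpha(m)$ differs from $\int_{m_1>m}p_{\alpha,1}$ by $O(e^{-8m^3/5})$. Integrating \eqref{FKP} gives \eqref{tail}.

Finally, $\sqrt\eps f_\alpha(\eps w)$ converges in law to $\xi(w)$ as $\eps\to0$. Up to a nonvanishing factor and the Cayley map, $\xi$ is the power series with i.i.d.\ complex Gaussian coefficients. That series has infinitely many zeros in the unit disc almost surely \cite{PV}. By Hurwitz's theorem $\mathcal Z_\alpha$ is almost surely infinite. In particular $F_\alpha(0+)=0$.

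\section{Asymptotics of the Hermite functions}

Let $N^{-1}\ll Y\le CN^{-1/3}$. For $|X|\le1/2$, the Plancherel--Rotach formula in the complex plane \cite[Theorem 2.2]{DKMVZ} gives, uniformly,
\begin{equation}\label{PR}
r(z)=-\frac1{s(z)}+O\big(N^{-1}+e^{-NY}\big),\qquad
|\psi_{N-1}(z)|^2\sim\frac{|s(z)|}{2\pi|4-z^2|^{1/2}}\exp\Big(N\im\int_0^z\sqrt{4-\zeta^2}\,d\zeta\Big).
\end{equation}
The term $e^{-NY}$ bounds the subdominant one of the two exponentials in that formula. If moreover $NY|z|^4\to0$, expanding the integral gives
\begin{equation}\label{PR0}
|\psi_{N-1}(z)|^2\sim\frac1{4\pi}\exp\Big(2NY-\frac N{12}\im z^3\Big).
\end{equation}

We also need the following bound, valid for all real $X$:
\begin{equation}\label{K}
K(z,z)\le\frac CY\,e^{2NY-NYX^2/5}.
\end{equation}
For $|X|\le1/2$ it follows from \eqref{PR}, since $K(z,z)=|\psi_{N-1}|^2\im r/Y$ and $\im\int_0^z\sqrt{4-\zeta^2}\,d\zeta=Y\sqrt{4-X^2}+O(Y^3)$. For $|X|\ge1/2$, use Mehler's formula with $\vartheta=(2-Y)/(2+Y)$:
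\[
K(z,z)\le\vartheta^{-N}\sum_{j\ge0}\vartheta^j|\psi_j(z)|^2
=\vartheta^{-N}\sqrt{\frac N{2\pi(1-\vartheta^2)}}\;e^{NY-NYX^2/4}\le\frac CY\sqrt{NY}\,e^{2NY-NYX^2/4}.
\]
The factor $\sqrt{NY}$ is absorbed by $e^{-NYX^2/20}$, which proves \eqref{K}.

\end{document}
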